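\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\head}[1]{\medskip\noindent{\sffamily\bfseries #1}}

\title[Birational boundedness of polarised varieties]{A short proof of birational boundedness for polarised varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

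\begin{abstract}
We give a short proof of Birkar's theorem on polarised varieties: if $N$ is a nef and big Weil divisor on a projective $\epsilon$-lc variety $X$ of dimension $d$, and $N-K_X$ is pseudo-effective, then a multiple of $N$ bounded in terms of $d,\epsilon$ defines a birational map. The proof does not use the theorem in lower dimension. We equip a non-klt centre with a boundary that records the denominators of $K_X$ and $N$, and we estimate one intersection number in two ways: from above by subadjunction on a Kummer cover, and from below using the Hodge index theorem.

Boundedness of Fano varieties is used once, to reduce to the case in which $N+K_X$ is also pseudo-effective. In that case we use neither this boundedness, nor complements, nor ACC for lc thresholds, and we run no minimal model program.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
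\section{\bf Introduction}

The ground field is algebraically closed of characteristic zero. A divisor is called \emph{integral} if its coefficients are integers; it need not be Cartier.

Let $N$ be a nef and big integral divisor on a normal projective variety $X$. Large multiples of $N$ define birational maps, and one wants to know how large they have to be. If $N$ is Cartier, then it has volume at least one on every subvariety through a general point, and the method of Angehrn and Siu \cite{AS} gives an answer for the adjoint systems $|K_X+mN|$. If $N$ is not Cartier, these volumes are rational numbers whose denominators are not under control.

For $N=K_X$ this difficulty was overcome by Hacon--M\textsuperscript{c}Kernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu}, and for pairs by Hacon--M\textsuperscript{c}Kernan--Xu \cite{HMX13,HMX14}. Birkar treated $N=-K_X$ in \cite{Bir19} and general $N$ in \cite{Bir23}. The aim of this paper is to give a simpler proof of the last result.

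\head{Birational boundedness for integral polarisations.}
The following is \cite[Theorem 1.1]{Bir23}.

\begin{thm}[Birkar]\label{t-main}
For each natural number $d$ and real number $\epsilon>0$ there is a natural number $m$ with the following property. Suppose that
\begin{itemize}
\item $X$ is a $d$-dimensional projective variety with $\epsilon$-lc singularities,
\item $N$ is an integral divisor on $X$ which is nef and big, and
\item $N-K_X$ is pseudo-effective.
\end{itemize}
If $m'\ge m$ is a natural number and $L$ is a pseudo-effective integral divisor, then both $|m'N+L|$ and $|K_X+m'N+L|$ define birational maps.
\end{thm}

Almost all of our work goes into the case in which $K_X$ is bounded by $N$ on both sides.

\begin{thm}\label{t-two-sided}
For each natural number $d$ and real number $\epsilon>0$ there is a natural number $m_0$ with the following property. Suppose that
\begin{itemize}
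\item $X$ is a $d$-dimensional projective variety with $\epsilon$-lc singularities,
\item $N$ is an integral divisor on $X$ which is nef and big, and
\item $N-K_X$ and $N+K_X$ are pseudo-effective.
\end{itemize}
Then $|mN|$ defines a birational map for some natural number $m\le m_0$.
\end{thm}

This covers $N=K_X$, $N=-K_X$, and all polarisations of $\epsilon$-lc varieties with $K_X\equiv 0$. Its proof uses resolution of singularities, Chow varieties, vanishing theorems, the Angehrn--Siu lemma, subadjunction, and the Hodge index theorem. To deduce Theorem \ref{t-main} we need $K_X+lN$ to be pseudo-effective for a bounded $l$. As in \cite{Bir23}, this comes from boundedness of Fano varieties (BAB) \cite{Bir21}; see Lemma \ref{l-threshold} and Remark \ref{r-bab}.

\head{Polarisations with real coefficients.}
The applications in \cite{Bir23} rest on a more general statement, \cite[Theorem 4.2]{Bir23}. It follows quickly from the integral case, so we prove it too.

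\begin{thm}[Birkar]\label{t-real}
Fix also a real number $\delta>0$, and allow $m$ to depend on it. Then Theorem \ref{t-main} remains true for nef and big $\R$-divisors $N=E+R$, where $E$ is a pseudo-effective integral divisor and $R\ge0$ has all its non-zero coefficients $\ge\delta$.
\end{thm}

\head{Relation with earlier work.}
The proof in \cite{Bir23} is by induction on dimension. In order to apply the theorem on a non-klt centre, one shows that the centre has $\frac{\epsilon}{2}$-lc singularities, and then that a bounded multiple of $N$ restricts to an integral divisor on it \cite[Propositions 3.3 and 3.7]{Bir23}. This relies on adjunction with DCC coefficients, hence on ACC for lc thresholds \cite{HMX14}, and on several technical results of \cite{Bir19}. The outcome is a birational system $|mN|$ with either $m$ or $\vol(mN)$ bounded \cite[Proposition 4.5]{Bir23}. A second argument, based on boundedness of log canonical models, then bounds $m$ \cite[Lemma 4.7 and Proposition 4.8]{Bir23}. Because of the induction, BAB is needed even when $K_X\equiv0$.

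Here these steps are replaced by two inequalities, Propositions \ref{p-upper} and \ref{p-lower}, which treat $X$ and its non-klt centres in the same way. We never have to bound the singularities of a centre or to make $N$ integral on it. No result of \cite{Bir23} is used.

Several ideas are borrowed. Working with the least $m$ for which $|mN|$ is birational, and passing to a bounded birational model, follows \cite{Tsu,HM,Tak,HMX13,Bir19}. Measuring all non-klt centres against this $m$ is the strategy of \cite[Proposition 4.8]{Bir19} and \cite{Bir23}. The principle that large denominators force large coefficients in adjunction underlies \cite[Proposition 3.7]{Bir23}. The sources of individual lemmas are indicated where they appear. What seems to be new is the use of the boundary $\Theta$ of \ref{ss-theta} in place of the boundary given by adjunction, together with Proposition \ref{p-lower} and the lattice argument in its proof.

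Later work has focused on explicit bounds. Zhu \cite{Zhu} treats the case in which $|N|$ has image of dimension at least $d-1$, Bie \cite{Bie25,Bie26} treats surfaces, and Bie--Du--Yu \cite{BDY} give a quantitative form of Birkar's method of covering families of centres. We do not know of another proof of Theorem \ref{t-main} in full generality.

\head{Plan of the paper.}
Section 2 fixes notation and states the results that we quote. Section 3 defines $\Theta$ and proves the upper bound. Section 4 proves the lower bound. In Section 5 we combine the two and prove \ref{t-two-sided}, \ref{t-main} and \ref{t-real}, in this order. Section 6 comments on the hypotheses.

\head{Sketch of the proof.}
Take $X,N$ as in \ref{t-two-sided}, let $m$ be least such that $M=mN$ defines a birational map, and suppose that $m$ is very large. We want to create isolated non-klt points using divisors $\Delta\equiv nN$ with $n/m$ small, since this contradicts the choice of $m$. The only obstacle is a centre $G$, possibly $X$ itself, of dimension $k>0$ on which $M$ has bounded volume.

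On a resolution $W$ of $G$ put $\Theta=\sum(1-\frac1{r_P})P$, where $r_P$ is the common denominator of $K_X|_W$ and $N|_W$ along $P$. Subadjunction on a cover of $X$ shows that $(K_W+\Theta)\cdot M^{k-1}$ is at most a bounded multiple of $(n+1)/m$, so it is small.

On the other hand, $K_X|_W=K_W+\Lambda$ where the coefficients of $\Lambda$ are at most $1-\epsilon$. Hence $\Theta\ge\Lambda+\frac\epsilon2E$, where $E$ is the sum of the divisors with large $r_P$. On a bounded model of $W$, the class of $N$ is a very short vector, and a bounded multiple of it is a lattice vector modulo the components of $E$. This forces it into the span of those components. It follows that a bounded multiple of $E$ dominates $M$ on that model. Since $K_W+\Lambda+N$ is pseudo-effective, we find that $(K_W+\Theta)\cdot M^{k-1}$ is bounded away from zero. So there is no such $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
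\section{\bf Preliminaries}

The hypotheses and conclusions of the three theorems are unaffected by extension of the algebraically closed ground field, so by the Lefschetz principle we work over $\C$. Decreasing $\epsilon$, we always assume that it is rational and less than $1$. A point is \emph{very general} if it lies outside a countable union of proper closed subsets.

\subsection{Divisors}\label{ss-div}
The coefficient of a prime divisor $P$ in $D$ is $\mu_PD$. The map defined by $|D|$ is the one defined by $|\lfloor D\rfloor|$. If $D$ is $\Q$-Cartier on $X$ and $V\to X$ is a morphism from a normal variety, then $D|_V$ is the pullback. It is an actual $\Q$-divisor when the image of $V$ is not inside $\Supp D$.

We write $D\preceq D'$ if $D'-D$ is pseudo-effective. On a projective variety of dimension $k$, a pseudo-effective divisor has non-negative intersection with any $k-1$ nef divisors. Consequently a product of $k$ nef divisors does not decrease when a factor $D$ is replaced by a nef $D'\succeq D$. We use this without comment. The number $D\cdot M^{k-1}$ makes sense for any Weil divisor $D$ and $\Q$-Cartier $M$, and satisfies the projection formula.

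A klt variety has a small $\Q$-factorialisation \cite[Corollary 1.4.3]{BCHM}. The divisors $L$ and $E$ in Theorems \ref{t-main} and \ref{t-real} need not be $\Q$-Cartier; their pseudo-effectivity is equivalent to that of their transforms on such a model.

\subsection{Pairs}\label{ss-pairs}
We follow \cite{KM}, except that $a(P,X,B)$ denotes the \emph{log} discrepancy. In a \emph{sub-pair} $(X,B)$ the divisor $B$ may have negative coefficients. It is \emph{sub-$\epsilon$-lc} if $a(P,X,B)\ge\epsilon$ for every prime divisor $P$ on or over $X$; we drop ``sub'' if $B\ge0$. A log smooth sub-pair is sub-$\epsilon$-lc exactly when its coefficients are at most $1-\epsilon$. The non-klt locus of a pair is written $\Nklt(X,B)$. An \emph{lc centre} is the centre $G$ of a divisor of log discrepancy zero such that the pair is lc at the generic point of $G$.

If $(X,B)$ is projective and $\epsilon$-lc and $N$ is nef and big, then there is $0\le N'\sim_\R N$ such that $(X,B+N')$ is $\frac\epsilon2$-lc. Indeed, write $N\sim_\R A+Q$ with $A$ ample and $Q\ge0$. For small $s>0$, add to $sQ$ a general representative of the ample class $(1-s)N+sA$.

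\subsection{Separating points}
The next two lemmas are standard consequences of Nadel vanishing; compare \cite[Lemma 2.3.4]{HMX13}. In both, $X$ is a projective klt variety of dimension $d$ and $D$ is a $\Q$-Cartier integral divisor.

\begin{lem}\label{l-nadel}
Let $D_0$ be a $\Q$-Cartier $\Q$-divisor such that $D-D_0$ is big. There is a smooth dense open subset $U\subseteq X$ with the following property. Suppose that $\Delta\ge0$ is a $\Q$-Cartier $\Q$-divisor, $D_0-\Delta$ is nef, and $x,y\in U$ are distinct points of $\Nklt(X,\Delta)$ with $x$ isolated in it. Then some section of $K_X+D$ vanishes at $y$ but not at $x$.
\end{lem}

\begin{proof}
Take a resolution $\pi\colon W\to X$ and write $\pi^*(D-D_0)\sim_\Q A+Q$ with $A$ ample and $Q\ge0$. Let $U$ be the complement of the images of $Q$ and of the exceptional locus. Let $\mathcal J$ be the multiplier ideal of $\pi^*\Delta+Q+\lceil\pi^*D\rceil-\pi^*D$. By Nadel vanishing, $H^1(W,\mathcal J(K_W+\lceil\pi^*D\rceil))=0$. The subscheme defined by $\mathcal J$ contains $y$ and has a connected component supported at $x$. So $K_W+\lceil\pi^*D\rceil$ has a section vanishing at $y$ but not at $x$, and we push it down to $X$.
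\end{proof}

\begin{lem}\label{l-finite-to-bir}
Let $D_0$ be a $\Q$-Cartier integral divisor such that $|D_0|$ defines a generically finite map. If $D-2dD_0$ is big, then $|K_X+D|$ defines a birational map.
\end{lem}

\begin{proof}
Take $U$ from Lemma \ref{l-nadel} applied to $D$ and $2dD_0$, and shrink it so that $|D_0|$ defines a quasi-finite morphism on it. For distinct $x,y\in U$, the members of $|2D_0|$ through $x$ and $y$ have finitely many common points in $U$. Let $\Delta$ be $\frac d{d+1}$ times the sum of $d+1$ general such members. It has multiplicity at least $d$ at $x$ and $y$, so both points lie in $\Nklt(X,\Delta)$. By Bertini, $U\cap\Nklt(X,\Delta)$ is finite. Thus $|K_X+D|$ separates any two points of $U$.
\end{proof}

\subsection{Quoted results}
The first is the lemma of Angehrn and Siu \cite{AS} followed by tie breaking, in the form given by Koll\'ar \cite[6.7--6.9]{Kol}; see also \cite[\S10.4]{Laz}. We need it only at one point at a time.

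\begin{thm}\label{t-cut}
Let $x$ be a smooth point of a projective klt variety $X$, and let $\Delta\ge0$ be a $\Q$-Cartier $\Q$-divisor such that $(X,\Delta)$ is lc near $x$. Suppose that either the pair is klt at $x$ and $G=X$, or $\Nklt(X,\Delta)$ coincides near $x$ with an irreducible subvariety $G\ni x$. Assume that $k=\dim G>0$ and that $A$ is an ample $\Q$-divisor with $\vol(A|_G)>k^k$.

Then there are a rational number $a\le1$, which can be taken arbitrarily close to $1$, and a $\Q$-divisor $0\le D\equiv A$ such that $(X,a\Delta+D)$ is lc but not klt at $x$, and near $x$ its non-klt locus is irreducible of dimension less than $k$.
\end{thm}

The second is Kawamata's subadjunction \cite{Kaw}. For arbitrary lc centres it is contained in \cite[Theorem 1.2]{FH}. We need only its numerical consequence.

\begin{thm}\label{t-subadj}
Let $(X,\Delta)$ be a projective pair, where $\Delta\ge0$ is a $\Q$-divisor. Let $F$ be the normalisation of an lc centre of dimension $k>0$. Then $(K_X+\Delta)|_F-K_F$ is $\Q$-linearly equivalent to the sum of an effective divisor and the pushdown of a nef divisor on a resolution of $F$. In particular, for every nef $\Q$-divisor $M$ on $F$,
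$$
K_F\cdot M^{k-1}\le (K_X+\Delta)|_F\cdot M^{k-1}.
$$
\end{thm}

The third is BAB \cite[Theorem 1.1]{Bir21}. It is used only in Lemma \ref{l-threshold}.

\begin{thm}\label{t-bab}
The $\epsilon$-lc Fano varieties $V$ of dimension $k$ form a bounded family. In particular, each has a very ample divisor $A$ such that $-K_V\cdot A^{k-1}$ is bounded in terms of $k,\epsilon$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Denominators on non-klt centres}

The restriction of an integral divisor to a subvariety may have fractional coefficients. In this section we show that on an lc centre the denominators appear in the adjunction formula.

\subsection{The boundary of denominators}\label{ss-theta}
Let $D_1,D_2$ be $\Q$-divisors on a normal variety $V$. For a prime divisor $P$, let $r_P$ be the least natural number such that $r_P\mu_PD_1$ and $r_P\mu_PD_2$ are integers. Put
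$$
\Theta(D_1,D_2)=\sum_P\Big(1-\frac1{r_P}\Big)P.
$$
This divisor depends only on the fractional parts of $D_1,D_2$, and its formation commutes with birational pushdown. Its non-zero coefficients are at least $\frac12$. If all coefficients of $D_1$ are less than $1$, then $D_1\le\Theta(D_1,D_2)$.

Let $f_1,f_2$ be non-zero rational functions on $V$, and let $\rho\colon V'\to V$ be the normalisation of $V$ in the field generated by $r$-th roots of $f_1,f_2$. Units have $r$-th roots \'etale locally. So the ramification index over $P$ is the least common denominator of the two numbers $\frac1r\ord_Pf_i$, and the Hurwitz formula reads
\begin{equation}\label{e-kummer}
K_{V'}=\rho^*\Big(K_V+\Theta\big(\tfrac1r\Div f_1,\tfrac1r\Div f_2\big)\Big).
\end{equation}

\begin{prop}\label{p-upper}
Suppose that
\begin{itemize}
\item $(X,\Delta)$ is a projective pair, where $\Delta\ge0$ is a $\Q$-divisor,
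\item $G$ is an lc centre of dimension $k>0$, with normalisation $F$,
\item $D_1,D_2$ are $\Q$-Cartier integral divisors on $X$ whose supports do not contain $G$, and
\item $M$ is a nef $\Q$-divisor on $F$.
\end{itemize}
Then
$$
\big(K_F+\Theta(D_1|_F,D_2|_F)\big)\cdot M^{k-1}\le(K_X+\Delta)|_F\cdot M^{k-1}.
$$
\end{prop}

\begin{proof}
Choose a Cartier divisor $A$ whose support does not contain $G$, and a natural number $r$, such that both $r(D_i+A)$ are Cartier and very ample. Take general members $C_i=r(D_i+A)+\Div f_i$ of their linear systems, and put $C=(1-\frac1r)(C_1+C_2)$. By Bertini, $C_1+C_2$ and $(C_1+C_2)|_F$ are reduced, and the latter has no component in common with $D_1|_F$ or $D_2|_F$. The functions $f_i$ are units at the generic point of $G$, and
$$
\tfrac1r\Div f_i=\tfrac1rC_i-D_i-A,\qquad
\tfrac1r\Div (f_i|_F)=\tfrac1rC_i|_F-D_i|_F-A|_F.
$$

Let $\pi\colon X'\to X$ be the cover defined by $r$-th roots of $f_1,f_2$. Over the open set where the $f_i$ are units, it is a connected component of the \'etale cover $t_1^r=f_1$, $t_2^r=f_2$. Hence a subvariety $G'\subset X'$ mapping onto $G$ is an lc centre of $(X',\pi^*\Delta)$, and its normalisation $\rho\colon F'\to F$ is the cover defined by $r$-th roots of $f_1|_F,f_2|_F$. Since $D_i$, $A$ and $A|_F$ are integral, \eqref{e-kummer} gives
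$$
K_{X'}=\pi^*(K_X+C),\qquad
K_{F'}=\rho^*\big(K_F+\Theta(D_1|_F,D_2|_F)+C|_F\big).
$$
Apply Theorem \ref{t-subadj} to $(X',\pi^*\Delta)$, $F'$ and $\rho^*M$. Dividing by $\deg\rho$ and cancelling $C|_F\cdot M^{k-1}$ from both sides gives the result.
\end{proof}

\subsection{Subvarieties through very general points}
The $\epsilon$-lc condition passes to subvarieties in the following form. For non-klt centres this is part of \cite[Theorem 4.2]{HMX14} and \cite[Lemma 3.12]{Bir19}.

\begin{lem}\label{l-general}
Let $X$ be a projective $\epsilon$-lc variety, and fix the divisor $K_X$. Every positive-dimensional subvariety $G$ through a very general point has a resolution $W$ on which
$$
K_X|_W=K_W+\Lambda,
$$
where $K_W$ is a canonical divisor and $(W,\Lambda)$ is sub-$\epsilon$-lc.
\end{lem}

\begin{proof}
By the theory of Hilbert schemes, the subvarieties of $X$ are the fibres of countably many flat families $V\subseteq X\times T$ with $T$ and all fibres integral. By Noetherian induction it is enough to treat, for each such family, the fibres over a dense open subset of $T$. If $V\to X$ is not dominant, we exclude the closure of its image.

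Assume that $V\to X$ is dominant and $T$ is affine. Choose regular functions $z_1,\dots,z_s$ on $T$ forming a transcendence basis of $\C(V)$ over $\C(X)$. For a resolution $U\to V$ they define a dominant generically finite morphism $\psi\colon U\to X\times\mathbb A^s$, whose target is $\epsilon$-lc. With compatible canonical divisors, write
$$
K_U+\Lambda_U=\psi^*K_{X\times\mathbb A^s}=K_X|_U.
$$
If $P$ is a prime divisor over $U$, then $\ord_P$ restricts to $e\ord_{P_0}$ for some $e\ge1$ and some prime divisor $P_0$ over $X\times\mathbb A^s$. The Hurwitz formula gives
$$
a(P,U,\Lambda_U)=e\cdot a(P_0,X\times\mathbb A^s,0)\ge\epsilon,
$$
as in the proof of \cite[Proposition 5.20]{KM}. We may choose $U$ so that $(U,\Lambda_U)$ is log smooth. A general fibre $W$ of $U\to T$ is a resolution of the corresponding fibre of $V\to T$, and $\Lambda=\Lambda_U|_W$ has the required properties.
\end{proof}

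%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Denominators of divisors of small volume}

In this section we prove an inequality in the direction opposite to Proposition \ref{p-upper}. No ambient variety is involved.

\subsection{Main result}
The next proposition is the central point of the paper.

\begin{prop}\label{p-lower}
For natural numbers $k,v$ and a real number $\epsilon>0$ there is a rational number $\gamma\in(0,1]$ with the following property. Suppose that
\begin{itemize}
\item $W$ is a smooth projective variety of dimension $k$,
\item $\Lambda$ is a $\Q$-divisor such that $(W,\Lambda)$ is sub-$\epsilon$-lc,
\item $N$ is a nef $\Q$-divisor such that $K_W+\Lambda+N$ is pseudo-effective, and
\item $m\ge1/\gamma$ is a natural number such that $|mN|$ defines a birational map and $\vol(mN)\le v$.
\end{itemize}
Then
$$
\big(K_W+\Theta(\Lambda,N)\big)\cdot(mN)^{k-1}\ge\gamma.
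$$
\end{prop}

\subsection{Short vectors}\label{ss-norm}
Let $A$ be a very ample divisor on a smooth projective variety $Y$ of dimension $k$. On $N^1(Y)_\R$ put
$$
\langle\alpha,\alpha'\rangle=2(\alpha\cdot A^{k-1})(\alpha'\cdot A^{k-1})-(A^k)(\alpha\cdot\alpha'\cdot A^{k-2}),
$$
omitting the last term if $k=1$. This form takes integer values on integral divisors. It is positive definite by the Hodge index theorem, as one sees by splitting off the multiple of $A$ in a class. We denote its norm by $\|\cdot\|$.

\begin{lem}\label{l-lattice}
In the setting of \ref{ss-norm}, let $c$ be a natural number, and let $E_1,\dots,E_s$ be prime divisors with $s\le c$ and $\|E_i\|\le c$. Let $D$ be a $\Q$-divisor whose coefficients outside the $E_i$ are integers. If $\|D\|<c^{-c}$, then
$$
D\equiv\sum b_iE_i\quad\text{with}\quad |b_i|\le c^c\|D\|.
$$
\end{lem}

\begin{proof}
Renumber so that the classes $e_1,\dots,e_t$ of $E_1,\dots,E_t$ form a basis of the span of all the $E_i$, and put $e=e_1\wedge\dots\wedge e_t$. The squared norm of a wedge of integral classes is their Gram determinant, so it is an integer. Thus $\|e\|\ge1$, and $\|e\wedge D\|^2=\|e\wedge\lfloor D\rfloor\|^2$ is an integer. By Hadamard's inequality $\|e\wedge D\|\le c^c\|D\|<1$. Hence $e\wedge D=0$, that is, $D\equiv\sum_{i\le t}b_iE_i$. Replacing the factor $e_i$ of $e$ by $D$ gives $b_ie$, so Hadamard's inequality also yields $|b_i|\le\|b_ie\|\le c^c\|D\|$.
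\end{proof}

\subsection{Bounded models}
We first bound the degree of a reduced divisor. This is a numerical variant of \cite[Lemma 3.2]{HMX13}.

\begin{lem}\label{l-degree}
Let $W$ be a smooth projective variety of dimension $k$. Let $|H|$ be a base point free system defining a birational morphism $\phi\colon W\to Z\subseteq\PP^h$ onto its image, and let $M\succeq H$ be a nef $\Q$-divisor. Then $K_W+(k+1)H$ is pseudo-effective, and for every reduced divisor $S$,
$$
S\cdot H^{k-1}\le\big(K_W+S+(k+1)M\big)\cdot M^{k-1}.
$$
\end{lem}

\begin{proof}
We may discard the components of $S$ contracted by $\phi$. Passing to a higher model and to the birational transform of $S$ changes neither side, so we may also assume that $S$ is smooth. By Grauert--Riemenschneider and Kawamata--Viehweg vanishing, the sequence
$$
0\to\phi_*\omega_W\to\phi_*\omega_W(S)\to\phi_*\omega_S\to0
$$
is exact, and its outer terms have no higher cohomology after twisting by $\mathcal O_Z(j)$ with $j>0$. Put $D=K_W+S+(k+1)H$. Then $\phi_*\mathcal O_W(D)$ is $0$-regular, hence globally generated \cite[Theorem 1.8.5]{Laz}. The case $S=0$ gives the first assertion.

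The morphism $\phi$ is finite outside a subset of $Z$ of codimension at least two, and the base locus of $|D|$ lies over that subset. Resolve the base locus, and let $D'$ be the free part of $|D|$. The fixed part has zero intersection with $H^{k-1}$. Omitting pullbacks from the notation, we get
$$
S\cdot H^{k-1}\le D\cdot H^{k-1}=D'\cdot H^{k-1}\le D'\cdot M^{k-1}\le D\cdot M^{k-1},
$$
and the lemma follows from $H\preceq M$.
\end{proof}

Let $Z\subseteq\PP^h$ be a projective variety and $T\subsetneq Z$ a closed subset. For a resolution $V\to Z$, let $H_V$ be the pullback of a hyperplane. Let $\Sigma_V$ be the sum of the prime divisors on $V$ which are contracted over $Z$ or are mapped into $T$.

\begin{lem}\label{l-models}
For natural numbers $k,u$ and a rational number $\beta\in(0,1)$ there is a natural number $c$ with the following property. Suppose that $Z$ has dimension $k$, that $T$ is empty or of pure dimension $k-1$, and that both have degree at most $u$. Then there are resolutions $Y\to Y_0\to Z$ and a very ample divisor $A$ on $Y$ such that
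\begin{enumerate}
\item $a(P,Y_0,\beta\Sigma_{Y_0})\ge1$ for every prime divisor $P$ exceptional over $Y$,
\item $A\preceq cH_Y$, and
\item $\Sigma_Y$ has at most $c$ components, each of norm at most $c$ with respect to $A$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider a single pair $(Z,T)$. Choose $Y_0$ so that $\Sigma_{Y_0}$ has simple normal crossings. Then $(Y_0,\beta\Sigma_{Y_0})$ is klt. By \cite[Proposition 2.36]{KM} it has a log resolution $Y$ on which the positive part of the crepant boundary has smooth support, and this implies (1). Choose any very ample $A$. As $H_Y$ is big, for some $c$ the system $|cH_Y-A|$ is non-empty and (3) holds.

Replacing $\PP^h$ by the span of $Z$, we have $h\le k+u$. So, by the theory of Chow varieties, all the pairs $(Z,T)$ are fibres of finitely many families. We may assume that they are dense in each base. Make the above choices for the geometric generic fibre of a family. After shrinking the base and taking a finite cover, the models, the components of the divisors $\Sigma$, the divisor $A$ and a member of $|cH_Y-A|$ spread out. After shrinking again, they have the same properties and the same intersection numbers on every fibre. Thus one $c$ works over a dense open subset of the base, and we conclude by Noetherian induction.
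\end{proof}

\subsection{Proof of \ref{p-lower}}
The use of the two models $Y_0,Y$ in Step 4 is modelled on the use of terminal models in \cite{HMX13,HMX14}.

\begin{proof}[Proof of Proposition \ref{p-lower}]
Let $c$ be given by Lemma \ref{l-models} for $k$, $u=2+2(k+1)v$ and $\beta=1-\frac\epsilon2$. Put
$$
q=\lceil2/\epsilon\rceil!,\qquad b=2qc^{c+k-1}v,\qquad\gamma=\frac{\epsilon}{6b}.
$$
Write $M=mN$ and $\Theta=\Theta(\Lambda,N)$. We may assume that $(K_W+\Theta)\cdot M^{k-1}\le1$.

\medskip
\emph{Step 1.} We map $W$ to a bounded model.
We are free to replace $W$ by a higher resolution, $K_W+\Lambda$ and $N$ by their pullbacks, and $\Theta$ accordingly. This preserves the hypotheses, and it preserves $(K_W+\Theta)\cdot M^{k-1}$ by the projection formula. So we may assume that the movable part $|H|$ of $|M|$ is base point free. It defines a birational morphism onto a variety $Z\subseteq\PP^h$ of degree $H^k\le M^k\le v$.

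Let $S=\Supp\Theta$, so that $S\le2\Theta$. Both assertions of Lemma \ref{l-degree} together give
$$
S\cdot H^{k-1}\le2\big(K_W+\Theta+(k+1)M\big)\cdot M^{k-1}\le u.
$$
Let $T\subset Z$ be the union of the images of the non-contracted components of $S$. Then $\deg T\le u$ and $S\le\Sigma_W$. The latter stays true on higher resolutions, because the new divisors are contracted over $Z$. Take $Y\to Y_0\to Z$ and $A$ from Lemma \ref{l-models}. Replacing $W$ once more, we have a morphism $g\colon W\to Y$. We denote pushdowns to $Y$ and $Y_0$ by subscripts.

\medskip
\emph{Step 2.} We single out the large denominators.
With $r_P$ as in \ref{ss-theta}, let $E\le S$ be the sum of the prime divisors $P$ on $W$ with $r_P\ge2/\epsilon$. Then $qN$ has integer coefficients outside $E$. Put $\Gamma=\Lambda+\frac\epsilon2E$. We have
\begin{equation}\label{e-gamma}
\Gamma\le\Theta\qquad\text{and}\qquad\Gamma\le\beta\Sigma_W.
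\end{equation}
Indeed, all coefficients of $\Gamma$ are at most $\beta$. Along $E$ the coefficients of $\Theta$ are at least $\beta$, and elsewhere $\Gamma=\Lambda\le\Theta$ by \ref{ss-theta}. This gives the first inequality, and the second follows since $S\le\Sigma_W$.

\medskip
\emph{Step 3.} We show that $M_Y\preceq bE_Y$.
Since $g^*A\preceq cH\preceq cM$,
$$
0\le N_Y\cdot A^{k-1}=N\cdot(g^*A)^{k-1}\le c^{k-1}N\cdot M^{k-1}\le c^{k-1}v/m.
$$
If $k\ge2$, then also $N_Y^2\cdot A^{k-2}\ge0$. This is because $N$ is a limit of ample $\Q$-divisors, and two general members of a very ample system on $W$ push down to divisors without common components. Therefore
$$
\|qN_Y\|\le2q\,N_Y\cdot A^{k-1}\le c^{-c}\,\frac bm<c^{-c}.
$$
As $E_Y\le\Sigma_Y$, Lemma \ref{l-lattice} applies to $qN_Y$ and the components $E_i$ of $E_Y$. It gives $qN_Y\equiv\sum b_iE_i$ with $|b_i|\le b/m$. Hence $M_Y\preceq qmN_Y\preceq bE_Y$.

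Now $K_Y+\Lambda_Y\succeq-\frac1mM_Y\succeq-\gamma M_Y$ by assumption, so
$$
K_Y+\Gamma_Y\succeq\Big(\frac{\epsilon}{2b}-\gamma\Big)M_Y=2\gamma M_Y\succeq2\gamma H_Y.
$$

\medskip
\emph{Step 4.} We carry this positivity back to $W$.
By Step 3, $K_Y+\Gamma_Y-\gamma H_Y$ is big. So there is a $\Q$-divisor $B_Y\le\Gamma_Y$ with $K_Y+B_Y\sim_\Q\gamma H_Y$. Define $B$ on $W$ by $K_W+B=g^*(K_Y+B_Y)$. We claim that $B\le\Theta$.

Along divisors which are not exceptional over $Y$, this follows from \eqref{e-gamma}. Let $P$ be exceptional over $Y$. Since $H_Y$ is pulled back from $Y_0$, the divisor $K_Y+B_Y$ is the pullback of $K_{Y_0}+B_{Y_0}$. Moreover $B_{Y_0}\le\beta\Sigma_{Y_0}$ by \eqref{e-gamma}. Thus Lemma \ref{l-models}(1) gives
$$
1-\mu_PB=a(P,Y_0,B_{Y_0})\ge a(P,Y_0,\beta\Sigma_{Y_0})\ge1,
$$
so $\mu_PB\le0$. This proves the claim, and therefore
$$
(K_W+\Theta)\cdot M^{k-1}\ge(K_W+B)\cdot M^{k-1}=\gamma H\cdot M^{k-1}\ge\gamma H^k\ge\gamma.
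$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Birational boundedness}

In this section we compare the two inequalities and prove the theorems of the introduction.

\subsection{Volumes of non-klt centres}
In the next two propositions, $X,N$ are as in Theorem \ref{t-two-sided} and $m$ is a natural number such that $|mN|$ defines a birational map. The divisors $\Delta$ are effective $\Q$-Cartier $\Q$-divisors. The meaning of ``very general'' depends on $X,N,m$, but not on $\Delta$.

\begin{prop}\label{p-volume}
For each $v>0$ there is a rational number $\eta(v)>0$, depending only on $d,\epsilon,v$, with the following property. Suppose that
\begin{itemize}
\item $\Delta\equiv nN$ with $n+1\le\eta(v)m$,
\item $G$ is either $X$ or a positive-dimensional lc centre of $(X,\Delta)$, and
\item $G$ passes through a very general point of $X$.
\end{itemize}
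Then $\vol(mN|_G)>v$.
\end{prop}

\begin{proof}
We may assume that $v$ is a natural number. Let $\gamma$ be the least of the numbers given by Proposition \ref{p-lower} in dimensions $1,\dots,d$, and put $\eta(v)=\gamma/2v$. Then $m\ge1/\gamma$.

Let $k=\dim G$, let $F$ be the normalisation of $G$, and take $(W,\Lambda)$ from Lemma \ref{l-general}. Since $G$ passes through a very general point, it is not contained in the support of $K_X$ or of $N$, and it meets an open set on which $|mN|$ defines an embedding. So $mN|_W$ defines a birational map. Also $(N\pm K_X)|_W$ are pseudo-effective: each of $N\pm K_X$ is the limit of a fixed sequence of effective $\Q$-divisors, none of which contains $G$. In particular, $K_W+\Lambda+N|_W$ is pseudo-effective.

Suppose that $\vol(mN|_G)\le v$, and write $M$ for the pullback of $mN$ to $F$ or $W$. As $\Lambda-K_X|_W$ is integral, $\Theta_W=\Theta(\Lambda,N|_W)$ pushes down to $\Theta_F=\Theta(K_X|_F,N|_F)$. Propositions \ref{p-lower} and \ref{p-upper} now give
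\begin{align*}
\gamma&\le(K_W+\Theta_W)\cdot M^{k-1}=(K_F+\Theta_F)\cdot M^{k-1}\\
&\le(K_X+\Delta)|_F\cdot M^{k-1}\le\frac{n+1}{m}\,M^k\le\frac\gamma2.
\end{align*}
(If $G=X$, then $\Theta_F=0$ and the second inequality is obvious.) This is a contradiction.
\end{proof}

\subsection{Isolated non-klt points}
We can now cut centres down to points at a cost which is a small fraction of $m$.

\begin{prop}\label{p-isolate}
For each rational $\theta>0$ there is a rational number $\theta'\in(0,\theta]$, depending only on $d,\epsilon,\theta$, with the following property. Suppose that
\begin{itemize}
\item $x\in X$ is very general,
\item $\Delta\equiv nN$ with $n+1\le\theta'm$, and
\item $(X,\Delta)$ is klt at $x$.
\end{itemize}
Then there is $\Delta'\ge\Delta$, with $\Delta'\equiv n'N$ and $n'+1\le\theta m$, such that $x$ is an isolated point of $\Nklt(X,\Delta')$.
\end{prop}

\begin{proof}
Put $\theta_0=\theta$, and for $k=1,\dots,d$ put
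$$
v_k=(4k/\theta_{k-1})^k,\qquad\theta_k=\min\{\theta_{k-1}/2,\ \eta(v_k)\}.
$$
We show that $\theta'=\theta_d/2$ works. Since $N$ is nef and big, we can fix a decomposition $N\sim_\Q A+Q$ with $A-\frac12N$ ample and $Q\ge0$. The point $x$ is smooth and lies outside $\Supp Q$.

Consider data $(\Gamma,G)$ such that $(X,\Gamma)$, $G$ and $x$ are related as in the first two sentences of Theorem \ref{t-cut}, and
$$
\Gamma\equiv sN,\qquad s+1\le\theta_{\dim G}\,m.
$$
We start with $((1+t)\Delta,X)$, where $t\in(0,1)$ is rational and small enough to keep the pair klt at $x$.

Given such data with $k=\dim G>0$, put $l=\theta_{k-1}m/2$. By Proposition \ref{p-volume},
$$
\vol(lA|_G)\ge(\theta_{k-1}/4)^k\vol(mN|_G)>k^k.
$$
Theorem \ref{t-cut} provides $a\le1$ and $0\le D\equiv lA$. Put $\Gamma'=a\Gamma+D+lQ$. Then $(X,\Gamma')$ is lc at $x$, and its non-klt locus near $x$ is a subvariety $G'\ni x$ of dimension less than $k$. Moreover $\Gamma'\equiv(as+l)N$ and
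$$
as+l+1\le\theta_km+l\le\theta_{k-1}m\le\theta_{\dim G'}\,m.
$$
So $(\Gamma',G')$ are again data of the same kind. After at most $d$ steps the centre is $\{x\}$, and we let $\Delta'$ be the last divisor. Choosing each $a$ so that $a^d(1+t)\ge1$ ensures that $\Delta'\ge\Delta$.
\end{proof}

\subsection{Pseudo-effective thresholds}
The following is the projective case of \cite[Lemma 4.11]{Bir23}. The proof is a shortened form of the one given there. It is not needed for Theorem \ref{t-two-sided}.

\begin{lem}\label{l-threshold}
There is a natural number $l$, depending only on $d,\epsilon,\delta$, with the following property. If $X$ is a $\Q$-factorial projective $\epsilon$-lc variety of dimension $d$, and $N=E+R$ is nef and big with $E,R$ as in Theorem \ref{t-real}, then $K_X+lN$ is pseudo-effective.
\end{lem}

\begin{proof}
Suppose that $t>0$ and $K_X+tN$ is not pseudo-effective. We bound $t$. By \ref{ss-pairs} there is $0\le B\sim_\R tN$ such that $(X,B)$ is $\frac\epsilon2$-lc. By \cite[Corollary 1.3.3]{BCHM}, an MMP on $K_X+B$ ends with a Mori fibre space. Let $V$ be its general fibre, of dimension $k>0$; it is $\frac\epsilon2$-lc. Let $N_V=E_V+R_V$ be the restriction to $V$ of the pushdown of $N=E+R$.

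The relative Picard number is one, so $N_V$ is ample and $E_V$ is nef. Since $-K_V-tN_V$ is ample, $V$ is Fano. Take $A$ as in Theorem \ref{t-bab}. As $V$ is a general fibre, $E_V$ is integral and the non-zero coefficients of $R_V$ are at least $\delta$. Thus the positive number $N_V\cdot A^{k-1}$ is at least $\min\{1,\delta\}$, and $t\min\{1,\delta\}<-K_V\cdot A^{k-1}$ is bounded.
\end{proof}

\subsection{Proofs of \ref{t-two-sided}, \ref{t-main} and \ref{t-real}}
Each of these theorems is used in the proof of the next.

\begin{proof}[Proof of Theorem \ref{t-two-sided}]
Put $\theta=1/8d$. Let $\theta'$ be given by Proposition \ref{p-isolate} for $\theta$, and let $\theta''$ be given by it for $\theta'$. Let $m$ be least such that $|mN|$ defines a birational map. We show that $m<1/\theta''$. Suppose not. Then $m\ge8d$, and $j=\lfloor\theta m\rfloor+1$ satisfies $j\le m/4d$.

We claim that $|jN|$ defines a generically finite map. Let $y\in X$ be very general. Proposition \ref{p-isolate}, applied to the zero divisor, gives $\Delta\equiv nN$ with $n+1\le\theta'm$ such that $y$ is an isolated point of $\Nklt(X,\Delta)$. If the claim fails, there is an irreducible curve $C\ni y$ such that every section of $jN$ vanishing at $y$ vanishes along $C$. Let $x$ be a very general point of $C$. Since $C$ passes through $y$, the point $x$ is very general in $X$ and lies outside $\Nklt(X,\Delta)$.

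A second application of Proposition \ref{p-isolate} gives $\Delta'\ge\Delta$ such that $(\theta m-1)N-\Delta'$ is nef and $x$ is an isolated point of $\Nklt(X,\Delta')$. This locus also contains $y$. The divisor
$$
(jN-K_X)-(\theta m-1)N=(j-\theta m)N+(N-K_X)
$$
is big. So by Lemma \ref{l-nadel} some section of $jN$ vanishes at $y$ but not at $x$. This contradicts the choice of $C$ and proves the claim.

Now $2N-K_X$ is big, so Lemma \ref{l-finite-to-bir} applies to $D_0=jN$ and $D=(2dj+2)N-K_X$. It shows that $|(2dj+2)N|$ defines a birational map. But $2dj+2\le\frac m2+2<m$, contradicting the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Passing to a small $\Q$-factorialisation changes neither the hypotheses nor the spaces of sections, so we assume that $X$ is $\Q$-factorial. Take $l$ from Lemma \ref{l-threshold}, with $E=N$, $R=0$ and $\delta=1$. Then $lN\pm K_X$ are pseudo-effective. By Theorem \ref{t-two-sided}, $D_0=m_1lN$ defines a birational map for some $m_1\le m_0$.

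Put $m=2dm_0l+2$. For $m'\ge m$, let $D$ be either $m'N+L-K_X$ or $m'N+L$. In both cases $D-2dD_0\succeq N$ is big. By Lemma \ref{l-finite-to-bir}, $|K_X+D|$ defines a birational map, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-real}]
Again we assume that $X$ is $\Q$-factorial and take $l$ from Lemma \ref{l-threshold}. Let $\pi\colon W\to X$ be a log resolution of $(X,R)$, and put $p=\lceil2/\epsilon\rceil$. Let $S$ be the sum of the exceptional prime divisors and the birational transform of $\Supp R$. Outside $S$ the coefficients of $\pi^*N$ are integers. The interval $[1-\epsilon,1-\frac\epsilon2]$ has length at least $1/p$. So there is a divisor $B$ with support $S$ and coefficients in this interval such that
$$
D=p\big(K_W+B+(l+1)\pi^*N\big)
$$
is integral. Since $K_W+B\ge\pi^*K_X$, the divisor $D$ is big.

By \ref{ss-pairs}, $D\sim_\R p(K_W+B^+)$ for some $\frac\epsilon4$-lc pair $(W,B^+)$. This pair has a $\Q$-factorial minimal model $W'$ \cite[Theorem 1.2]{BCHM}. The variety $W'$ is $\frac\epsilon4$-lc, the pushdown $D'$ of $D$ is nef, big and integral, and $D'-K_{W'}$ is pseudo-effective. By Theorem \ref{t-main}, $|nD'|$ defines a birational map for some $n$ depending only on $d,\epsilon$. The same then holds for $|nD|$, and hence for $|D_0|$, where $D_0=n\pi_*D$.

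Viewing $\Supp R$ as a reduced divisor, we have $\pi_*B\le\Supp R\le\frac1\delta R\preceq\frac1\delta N$. Therefore
$$
D_0\preceq aN\quad\text{with}\quad a=np\Big(l+2+\frac1\delta\Big),
\qquad\text{and}\qquad
\lfloor m'N\rfloor\succeq\Big(m'-\frac1\delta\Big)N.
$$
If $m'\ge2da+\frac1\delta+2$, then both $\lfloor m'N\rfloor+L-K_X$ and $\lfloor m'N\rfloor+L$ exceed $2dD_0$ by a big divisor. We conclude by Lemma \ref{l-finite-to-bir}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Further remarks}

We end with two examples on the inequalities and a remark on the role of BAB.

\begin{exa}
Proposition \ref{p-upper} can be an equality. Let $X=\PP(1,1,r)$ with $r\ge2$, let $G=\Delta$ be a line through the vertex, let $D_1$ be another such line, and let $D_2=0$. Then $D_1|_F=\frac1rP$, where $P$ is the vertex, and both sides equal $-1-\frac1r$.
\end{exa}

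\begin{exa}
Both conditions on $\Lambda$ in Proposition \ref{p-lower} are needed. Let $W=\PP^1$ and $N=\frac1m(P+Q)$ for distinct points $P,Q$. Then $|mN|$ defines a birational map and $\vol(mN)=2$. If $\Lambda=0$, the pair is $1$-lc, but $K_W+\Lambda+N$ is not pseudo-effective for $m>1$. If $\Lambda=(1-\frac1m)(P+Q)$, then $K_W+\Lambda+N\equiv0$, but the pair is only $\frac1m$-lc. In both cases $\deg(K_W+\Theta(\Lambda,N))=-\frac2m$.
\end{exa}

\begin{rem}\label{r-bab}
If $X$ is an $\epsilon$-lc Fano variety and $-K_X\equiv qN$ with $N$ ample and integral, then Theorem \ref{t-main} gives $q\le m$, because $|K_X+mN|$ is non-empty. So the theorem includes a bound on the Fano index. A bound of this kind is all that Lemma \ref{l-threshold} takes from BAB, and we do not claim a new proof of it.

Whenever one knows for another reason that $K_X+lN$ is pseudo-effective for a bounded $l$, the proof of Theorem \ref{t-main} does not use BAB in any dimension. This is the case if $K_X$ is pseudo-effective, and if $N=-K_X$. In particular, effective birationality of anti-pluricanonical systems on $\epsilon$-lc weak Fano varieties \cite[Theorem 1.2]{Bir19} follows from Theorem \ref{t-two-sided} without complements and without BAB.
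\end{rem}

\end{document}
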